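\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\renewcommand{\thesubsection}{\arabic{section}.\Alph{subsection}}
\renewcommand{\phi}{\varphi}
\newcommand{\LOCAL}{$\mathsf{LOCAL}$}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dom}{\mathrm{dom}}

\title{A Short Proof of the Distributed Vizing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernshteyn's theorem that an $n$-vertex graph of
maximum degree $\Delta$ can be $(\Delta+1)$-edge-colored deterministically in
$\poly(\Delta,\log n)$ rounds of the \LOCAL{} model. We fix a weight function
on the vertices and cut each alternating path at its first vertex of small
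weight. The decrease of the weights shows both that the resulting multi-step
Vizing chain is short and that its steps do not interfere. This replaces the
probabilistic and expansion arguments of the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Edge-coloring in the \LOCAL{} model}

In Linial's \LOCAL{} model \cite{Lin}, the vertices of a simple $n$-vertex
graph $G$ are processors with distinct $O(\log n)$-bit identifiers. They know
$n$ and the maximum degree $\Delta$, and they exchange messages of any size
with their neighbors in synchronous rounds. Computation is free; only rounds
are counted.

An edge-coloring is \emph{proper} if no two edges at a vertex have the same
color. By Vizing's theorem \cite{Viz}, $\Delta+1$ colors always suffice for a
proper edge-coloring. Our purpose is to give a simple proof of the distributed
form of this fact.

\begin{theo}[Bernshteyn \cite{Ber}]\label{theo:main}
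A proper $(\Delta+1)$-edge-coloring of an $n$-vertex graph of maximum degree
$\Delta$ can be computed by a deterministic \LOCAL{} algorithm in
$\poly(\Delta,\log n)$ rounds.
\end{theo}

Before \cite{Ber}, Su and Vu \cite{SV} had a randomized algorithm with
$\Delta+2$ colors. The dependence on $n$ in Theorem~\ref{theo:main} was later
lowered to $\tilde O(\log^6 n)$ by Christiansen \cite{Chr} and to
$\tilde O(\log^5 n)$ by Bernshteyn and Dhawan \cite{BD}, where $\tilde O$ hides
powers of $\log\log n$. Brandt, Narayanan, and Nolin \cite{BNN} matched the
latter bound with small messages, and noted that derandomizing \cite{BD} gives
$\tilde O(\log^4 n)$ in the \LOCAL{} model. For bipartite graphs, Bourreau,
Brandt, and Narayanan \cite{BBN} achieve $O(\log n)$ rounds, with a
superpolynomial dependence on $\Delta$. A deterministic algorithm needs
$\Omega(\log n)$ rounds even for constant $\Delta$ \cite{CHLPU}.

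\subsection{Extending a coloring locally}

The difficulty in Theorem~\ref{theo:main} is combinatorial: one has to color
one more edge while changing only edges close to it. We prove the following
statement from scratch. Logarithms are to base $2$.

\begin{theo}\label{theo:ext}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, let $\phi$
be a proper partial $(\Delta+1)$-edge-coloring of $G$, and let $e$ be an
uncolored edge. There are a connected subgraph $H\subseteq G$ with $e\in E(H)$
and
\[
|E(H)|\le 100(\Delta+1)^7\log n,
\]
and a proper $(\Delta+1)$-edge-coloring of $\dom(\phi)\cup\{e\}$ that agrees
with $\phi$ outside $E(H)$.
\end{theo}

The bound $O(\Delta^7\log n)$ is due to Christiansen \cite{Chr}; the bound in
\cite{Ber} is $O(\Delta^6\log^2 n)$. As in those papers, $H$ is a
\emph{multi-step Vizing chain}. One follows Vizing's recoloring procedure, cuts
its alternating path short, and starts again from the edge that the cut leaves
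uncolored. Paths were cut in this way in \cite{SV,DHZ}. Two-step chains were
introduced by Greb\'\i k and Pikhurko \cite{GP} and extended to many steps in
\cite{Ber}.

The main work in the existing proofs is to choose the cuts so that the chain
ends soon and does not run into itself. In \cite{Ber} the cuts are random, and
the probability of an intersection is estimated by tracing chains backwards.
In \cite{BD} the random process may backtrack and is analyzed by entropy
compression. In \cite{Chr,BNN} many chains are grown at once, and the set of
vertices they reach is shown to expand even after the overlapping chains are
discarded.

Our contribution is a rule that makes these arguments unnecessary. We define
vertex weights once, from the initial coloring, and \emph{cut each path at its
first light vertex}. This produces a single chain, with no possibility of
failure. The proof also needs only one fan lemma, and it does not need the
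large families of disjoint chains constructed in \cite{Ber,Chr,BD,BNN}.

Several ingredients are borrowed. The sets $R(x)$ in \S\ref{sec:alg} and the
bound on their overlap are from \cite{Ber}. The idea that consecutive paths
should use equal or disjoint pairs of colors is from \cite{GP}. The proof of
the fan lemma is in the spirit of Kostochka's proof of Vizing's theorem
\cite{Kos}. The weights are a discounted count of walks, as in Katz's
centrality index \cite{Katz}, and property (W2) below has an analog in
Greb\'\i k's change of measure \cite[Theorem~1.2]{Gre}. Christiansen \cite{Chr}
cuts paths at a first offending edge for a different purpose, namely to
restrict the colors allowed on each edge.

\section{From Theorem~\ref{theo:ext} to Theorem~\ref{theo:main}}\label{sec:local}

This step is the standard simulation of a sequential local algorithm
\cite{GKM}. It uses a general-purpose clustering theorem, which is the only
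result that we quote without proof.

\begin{theo}[Rozho\v n--Ghaffari {\cite[\S2]{RG}}]\label{theo:nd}
In $\poly(\log n)$ rounds, a deterministic \LOCAL{} algorithm can partition the
vertices of any $n$-vertex graph into $O(\log n)$ classes so that every
component of the subgraph induced by a class has diameter $O(\log n)$.
\end{theo}

Put $r=\lceil 100(\Delta+1)^7\log n\rceil$. Apply Theorem~\ref{theo:nd} to the
graph that joins two vertices when their distance in $G$ is at most $2r$. One
round on this graph takes $2r$ rounds on $G$. Call the resulting components
\emph{clusters}, and for a cluster $C$ let $B(C)$ be the set of vertices within
distance $r$ of $C$ in $G$. Any two vertices of $B(C)$ are at distance
$O(r\log n)$, and the sets $B(C)$ for the clusters of one class are pairwise
disjoint.

Start with all edges uncolored and treat the classes in turn. Let $C$ be a
cluster of the current class. By repeated use of Theorem~\ref{theo:ext}, all
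uncolored edges meeting $C$ can be added to the domain of the current proper
coloring by changing only edges with both ends in $B(C)$. Whether such a change
is proper depends only on the edges meeting $B(C)$. So the vertex of $C$ with
the least identifier can collect these edges and their colors, find a suitable
change by exhaustive search, and announce it, all in $O(r\log n)$ rounds. The
clusters of the class do this simultaneously. The edges at any given vertex are
changed by at most one cluster, so the coloring stays proper.

After the last class, every edge is colored. The number of rounds is
$r\cdot\poly(\log n)$, which proves Theorem~\ref{theo:main}.

Ghaffari and Grunau \cite[Theorem~1.1]{GG} obtain the partition of
Theorem~\ref{theo:nd} in $\tilde O(\log^2 n)$ rounds, and with their algorithm
the total is $\tilde O(\Delta^7\log^3 n)$. This bound does not depend on our
method, since it follows in the same way from Christiansen's theorem.

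\section{Outline of the proof of Theorem~\ref{theo:ext}}

Suppose the uncolored edge is at a vertex $x$. Vizing's procedure uses the
edges at $x$ and an alternating path that starts next to $x$. Let $R(x)$ be the
set of vertices that such a path could visit in the initial coloring. This set
may be huge, but each vertex lies in $R(x)$ for only $\poly(\Delta)$ choices of
$x$. That is enough to define weights $1\le w\le 2n$ such that the whole of
$R(x)$ weighs at most $\poly(\Delta)\,w(x)$.

Call a vertex light if its weight is at most $w(x)/\lambda$, for a suitable
$\lambda=\poly(\Delta)$. Within $\poly(\Delta)$ edges, the path either ends or
reaches a light vertex. In the first case we finish. In the second we move the
uncolored edge to the first light vertex, which can happen only $O(\log n)$
times.

Because we stop at the \emph{first} light vertex, the vertices we touch are
heavier than anything that can be visited two or more steps later. So a path
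can be disturbed only by the path just before it, and a suitable choice of
colors prevents that. The weights serve only to prove that $H$ exists; the
distributed algorithm never computes them.

\section{Paths and fans}\label{sec:fans}

\subsection{Notation}

Fix $G$, $\phi$, and $e$ as in Theorem~\ref{theo:ext}, and put
$q=\Delta+1\ge2$. After deleting the other uncolored edges, we may assume that
$e$ is the only one. A \emph{coloring} is a proper partial edge-coloring of $G$
with colors $1,\dots,q$. A color is \emph{missing} at a vertex if no edge at
that vertex has it; every vertex misses some color. We write $N[x]$ for the set
consisting of $x$ and its neighbors.

Suppose that $z$ misses $\gamma$ in a coloring $\psi$, and let $\delta$ be any
color. In the spanning subgraph formed by the edges colored $\gamma$ or
$\delta$, the component of $z$ is a path starting at $z$. We call it a
\emph{Kempe path} of $\psi$ and denote it by $K_\psi(z;\gamma,\delta)$. It may
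be the single vertex $z$, and it always is when $\delta=\gamma$. Either end of
a Kempe path can serve as its start. Exchanging $\gamma$ and $\delta$ on
$K_\psi(z;\gamma,\delta)$ gives a coloring in which $z$ misses $\delta$.

\subsection{The fan lemma}

\begin{lemma}[Fan lemma]\label{lemma:fan}
Let $\psi$ be a coloring whose only uncolored edge is $xy$. Suppose that we are
given a color $m(z)$ missing at $z$ for each neighbor $z$ of $x$, and a color
$\gamma^*$ missing at $x$ for each color $\gamma$. Put
$Q(z)=K_\psi(z;m(z),m(z)^*)$. Then $x$ has a neighbor $z$ such that $Q=Q(z)$
avoids $x$ and the following hold.
\begin{enumerate}
\item[(a)] We can color all of $G$ by exchanging the two colors on $Q$ and then
recoloring edges at $x$.
\item[(b)] For every edge $f$ of $Q$, we can color all of $G$ except $f$ by
uncoloring $f$, exchanging the two colors on the part of $Q$ before $f$, and
then recoloring edges at $x$.
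\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Q(z)$ contains $x$. As $x$ misses $m(z)^*$, the path ends at $x$,
and its last edge $xz^+$ has color $m(z)$. The partial map $z\mapsto z^+$ is
injective: the color of $xz^+$ determines both colors of $Q(z)$, and $z$ is the
other end of the path in these colors that starts at $x$. Also, $y$ is not in
the image, because $xy$ is uncolored. Hence the sequence $v_0=y$,
$v_{j+1}=v_j^+$ has no repetitions, and it stops at a vertex $z=v_k$ for which
$Q=Q(z)$ avoids $x$.

Perform the exchange in (a), or the uncoloring and the exchange in (b). In
either case we exchange the colors of an entire Kempe path starting at $z$, and
no edge at $x$ changes. So $m(z)^*$ is now missing at both $z$ and $x$.

For $j<k$, the vertex $v_j$ still misses $m(v_j)$. This is clear if $m(v_j)$ is
neither of the two colors of $Q$. It is not $m(z)^*$, since it appears on
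$xv_{j+1}$. If it is $m(z)$, then $Q(v_j)$ and $Q$ are components of the same
subgraph and only the former contains $x$, so $v_j$ is not on $Q$.

Now give $xv_j$ the color $m(v_j)$ for each $j<k$, and give $xz$ the color
$m(z)^*$. Each of $v_0,\dots,v_k$ receives a color that it was missing. At $x$,
the old colors of $xv_1,\dots,xv_k$ move back by one place and one missing
color is added. The result is therefore proper.
\end{proof}

\section{The weighted Vizing algorithm}\label{sec:alg}

\subsection{The sets $R(x)$ and the weights}

Let $R(x)$ be the set of vertices on the Kempe paths of the initial coloring
$\phi$ that start in $N[x]$. Note that $N[x]\subseteq R(x)$.

\begin{lemma}[Weights]\label{lemma:w}
There is a function $w\colon V(G)\to\mathbb R$ such that, for every vertex $x$,
\begin{enumerate}
\item[(W1)] $1\le w(x)\le 2n$;
\item[(W2)] $w(z)>w(x)/(4q)$ for all $z\in N[x]$;
\item[(W3)] $\sum_{u\in R(x)}w(u)<4q^3\,w(x)$.
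\end{enumerate}
\end{lemma}

\begin{proof}
A vertex $u$ lies on at most one Kempe path for each pair of distinct colors,
and each path has at most two ends. So the Kempe paths through $u$ have at most
$2\binom q2+1\le q^2$ starting vertices, and $u\in R(x)$ for at most $q^3$
vertices $x$. It follows that the nonnegative matrix
\[
M(x,u)=\frac{\mathbf 1[u\in N[x]]}{4q}+\frac{\mathbf 1[u\in R(x)]}{4q^3}
\]
has column sums at most $1/2$. If $\mathbf 1$ is the all-ones vector, then the
entries of $M^k\mathbf 1$ add up to at most $2^{-k}n$. Thus
$w=\sum_{k\ge0}M^k\mathbf 1$ satisfies (W1). Row $z$ of the identity
$w=\mathbf 1+Mw$ gives (W2), and row $x$ gives (W3).
\end{proof}

\subsection{The algorithm}

Fix such a function $w$, and put $\lambda=16q^4$. For each vertex $v$, fix a
color $m(v)$ missing at $v$ in $\phi$. Neither $w$ nor $m$ is ever updated. Let
$\phi_0=\phi$ and $x_0y_0=e$.

\medskip\noindent\emph{Step $i$.}
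We are given a coloring $\phi_i$ whose only uncolored edge is $x_iy_i$. If
$i=0$, put $\gamma^*=m(x_0)$ for all $\gamma$. If $i>0$, then $x_iy_i$ is an
edge of the path $Q_{i-1}$ from the previous step. Let $\alpha$ be its color in
$\phi_{i-1}$, let $\beta$ be the other color of that path, and put
\begin{equation}\label{eq:star}
\gamma^*=\begin{cases}
\alpha&\text{if }\gamma\in\{\alpha,\beta\},\\
m(x_i)&\text{otherwise.}
\end{cases}
\end{equation}
Apply Lemma~\ref{lemma:fan} to $\phi_i$ with $x=x_i$, and let $Q_i$ be the path
it provides. (Its hypotheses are verified in Lemma~\ref{lemma:key}.) Call a
vertex $u$ \emph{light} if $w(u)\le w(x_i)/\lambda$. By (W2), no vertex of
$N[x_i]$ is light; in particular, $Q_i$ does not start at a light vertex.

\smallskip\noindent\textbf{Case 1:} \emph{$Q_i$ has no light vertex.}
Put $P_i=Q_i$, color all of $G$ by Lemma~\ref{lemma:fan}(a), and stop.

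\smallskip\noindent\textbf{Case 2:} \emph{$Q_i$ has a light vertex.}
Let $x_{i+1}$ be the first one, let $y_{i+1}$ be its predecessor on $Q_i$, and
let $P_i$ be the initial segment of $Q_i$ ending at $x_{i+1}$. Obtain
$\phi_{i+1}$ from Lemma~\ref{lemma:fan}(b) with $f=x_{i+1}y_{i+1}$, and go to
Step $i+1$.

\medskip
In both cases, Step $i$ changes only edges at $x_i$ and edges of $P_i$. In
Case~2, the choice of $x_{i+1}$ gives
\begin{equation}\label{eq:drop}
w(x_{i+1})\le w(x_i)/\lambda
\qquad\text{and}\qquad
w(u)\ge w(x_{i+1})\quad\text{for all }u\in N[x_i]\cup V(P_i).
\end{equation}

\subsection{The non-interference lemma}

\begin{lemma}[Non-interference]\label{lemma:key}
Suppose that the algorithm reaches Step $i$. In $\phi_i$, every color
$\gamma^*$ is missing at $x_i$, and every neighbor $z$ of $x_i$ misses $m(z)$
and satisfies
\[
K_{\phi_i}(z;m(z),m(z)^*)=K_\phi(z;m(z),m(z)^*).
\]
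In particular, Lemma~\ref{lemma:fan} applies, and $Q_i$ is a Kempe path of
$\phi$ with the same pair of colors as in $\phi_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. Let $i>0$ and write
$x=x_i$ and $P=Q_{i-1}$. By induction, $P$ is a Kempe path of $\phi$ with
colors $\alpha$ and $\beta$. In $\phi_i$, its edges other than $x_iy_i$ still
have colors in $\{\alpha,\beta\}$.

By (W3) and \eqref{eq:drop}, every $u\in R(x)$ satisfies
\[
w(u)<4q^3\,w(x)\le\frac{w(x_{i-1})}{4q}.
\]
So $R(x)$ is disjoint from $N[x_{i-1}]$, by (W2). It is also disjoint from
$N[x_j]\cup V(P_j)$ for every $j\le i-2$, since by \eqref{eq:drop} these
vertices have weight at least $w(x_{j+1})\ge w(x_{i-1})$. Consequently,
\begin{equation}\label{eq:same}
\text{an edge that meets $R(x)$ and is not in $P$ has the same color in
$\phi_i$ as in $\phi$.}
\end{equation}

No end of $P$ lies in $N[x]$. Otherwise all of $P$ would lie in $R(x)$, whereas
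$P$ starts in $N[x_{i-1}]$. Thus a vertex of $N[x]$ on $P$ has edges of both
colors $\alpha$ and $\beta$ in $\phi$, and so
\begin{equation}\label{eq:inner}
m(v)\notin\{\alpha,\beta\}\qquad\text{for all }v\in N[x]\cap V(P).
\end{equation}
By \eqref{eq:same} and \eqref{eq:inner}, every $v\in N[x]$ still misses $m(v)$
in $\phi_i$. The vertex $x$ also misses $\alpha$, because Step $i-1$ uncolored
its edge of color $\alpha$ and changed no other edge at $x$. So every
$\gamma^*$ is missing at $x$.

Finally, let $z$ be a neighbor of $x$ and let $Q=K_\phi(z;m(z),m(z)^*)$, so
that $V(Q)\subseteq R(x)$. It suffices to show that, at each vertex of $Q$, the
edges colored $m(z)$ or $m(z)^*$ are the same in $\phi_i$ as in $\phi$.
\begin{itemize}
\item If $m(z)\notin\{\alpha,\beta\}$, then $m(z)^*=m(x)$, which is not in
$\{\alpha,\beta\}$ by \eqref{eq:inner}. No edge of $P$ has color $m(z)$ or
$m(z)^*$ in either coloring, so we are done by \eqref{eq:same}.
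\item If $m(z)\in\{\alpha,\beta\}$, then $m(z)^*=\alpha$, and $z$ is not on $P$
by \eqref{eq:inner}. In the subgraph that $\phi$ colors with $\alpha$ and
$\beta$, the path $Q$ therefore lies in a component other than $P$. No edge of
$P$ meets $Q$, and again we are done by \eqref{eq:same}.\qedhere
\end{itemize}
\end{proof}

\section{Proof of Theorem~\ref{theo:ext}}

Run the algorithm of \S\ref{sec:alg}. If it reaches Step $i$, then
$1\le w(x_i)\le 2n/\lambda^i$ by (W1) and \eqref{eq:drop}. Since
$\lambda\ge2^8$ and $n\ge2$, it stops after at most
\[
1+\tfrac18\log(2n)\le\tfrac54\log n
\]
steps. It can stop only in Case~1, with all of $G$ colored.

By Lemma~\ref{lemma:key}, $V(P_i)\subseteq R(x_i)$. Every vertex of $P_i$,
except possibly the last, has weight greater than $w(x_i)/\lambda$. By (W3)
there are fewer than $4q^3\lambda=64q^7$ such vertices, so $P_i$ has fewer than
$64q^7$ edges.

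Let $H$ be the union, over all steps $i$, of the path $P_i$ and the edges at
$x_i$. It contains $e$ and every edge whose color was changed. It is connected,
because $P_i$ starts at a neighbor of $x_i$ and, unless Step $i$ is the last,
ends at $x_{i+1}$. Finally,
\[
|E(H)|\le(\Delta+64q^7)\cdot\tfrac54\log n\le100(\Delta+1)^7\log n.
\]
This proves Theorem~\ref{theo:ext} and, by \S\ref{sec:local},
Theorem~\ref{theo:main}. \qed

\end{document}
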